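\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\OT}{\mathrm{OT}_c}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{What Can Be Measured in Bohmian Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Bohmian mechanics a physical quantity can be measured only if its
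distribution is given by a positive-operator-valued measure (POVM). We
prove the converse: the actual value of every such quantity can be
measured to arbitrary accuracy, with one pointer coordinate and smooth
potentials that are switched on and off. For any other quantity, the
least possible error equals the optimal transport cost from its
distribution to the POVMs. Both results follow from a theorem on
trajectories: with two or more degrees of freedom, unitarity and
equivariance are, up to an arbitrarily small error, the only constraints
on how the final configuration depends on the initial configuration and
wave function. We also show that for exact measurements the converse is
false.
\end{abstract}

\section{What can an experiment find out?}

In Bohmian mechanics the state of a system is a pair $(\psi,X)$, formed
by a wave function and a configuration. A physical quantity is a
function $\xi=f(\psi,X)$ of the state. Position, velocity and the time
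of arrival at a surface are examples. Such a quantity has a value before
any apparatus is brought in, and so one may ask whether some experiment,
designed without knowledge of the state, has this value as its result.

Allori and Zangh\`{\i} \cite[Section 3]{az} state a necessary condition,
developed at length by D\"urr, Goldstein and Zangh\`{\i}
\cite[Section 7]{dgz}: the distribution of $\xi$ must depend
quadratically on $\psi$, that is, it must be given by a POVM. This
excludes the velocity and the wave function itself.\footnote{The
condition was applied to arrival times by Vona, Hinrichs and D\"urr
\cite{vhd}, and by Goldstein, Tumulka and Zangh\`{\i} \cite{gtz}, who
also give a lower bound on the error in an example. Tumulka \cite{tum}
used it to show that in a large class of ontological models the complete
state cannot be measured. The positive results known to us concern
particular quantities, such as the position and the asymptotic velocity
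\cite{dgz}.}

Is the condition sufficient? Goldstein, Tumulka and Zangh\`{\i}
\cite[Section 3.4]{gtz} answer no, and name two obstacles. An apparatus
with the required POVM may not be realizable. And an apparatus with the
required POVM may give a result that has the distribution of $\xi$ but
differs from $\xi$ in the individual run. The second obstacle looks
serious, since $f$ may depend on the unknown $\psi$ in an arbitrary
nonlinear way. Their examples, however, exhibit particular experiments
that fail, and do not exclude that others succeed.

We shall show that others do succeed, if one grants the experimenter
smooth potentials involving one or two coordinates at a time:
\begin{equation}\label{criterion}
\mbox{\begin{minipage}{0.78\textwidth}\it
The value of a quantity can be found by experiment, with an error as
small as one likes, if and only if its distribution is given by a POVM.
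\end{minipage}}
\end{equation}
We shall also determine the least error with which any quantity can be
measured. The allowance for a small error in (\ref{criterion}) is
needed: in the last section we prove that for exact measurements the
negative answer of \cite{gtz} stands.

The closest work in control theory is that of Beauchard and Pozzoli
\cite{bp1,bp2} who, building on \cite{dn}, use short strong pulses to
produce phases, dilations and flows, and so steer a given wave function
to a given target. We borrow their use of pulses and dilations. Our task
is to steer the actual configuration, by a rule that depends on $\psi$,
with a potential that does not.

\section{Bohmian Experiments}

We set $\hbar=1$ and absorb the masses into the coordinates. Let
$\cH=L^2(\R^d;\C^s)$, with $s=1$ for spinless particles. Let $\cS$ be
the unit sphere of $\cH$, and let $\cD=\cS\cap\bigcap_kH^k$ be the set
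of smooth wave functions, with the topology of all the Sobolev norms.
It is a Polish space. The quantum equilibrium measure
$\rho_\psi=|\psi|^2dq$ satisfies
\begin{equation}\label{tv}
\sup_B|\rho_\psi(B)-\rho_{\psi'}(B)|\le\|\psi-\psi'\|.
\end{equation}
The equations of motion are
\begin{equation}\label{motion}
i\frac{\partial\psi_t}{\partial t}
=\Big(-\frac12\Delta+V_0+V(t)\Big)\psi_t,\qquad
\frac{dQ_t}{dt}=v^{\psi_t}(Q_t),\qquad
v^\psi=\frac{\Im\psi^*\nabla\psi}{\psi^*\psi}.
\end{equation}
Here $V_0$ is any fixed real potential, smooth and bounded together with
each of its derivatives. The experimenter chooses $V$. We call $V$ a
\emph{schedule} of duration $\tau$ if $[0,\tau]$ is divided into finitely
many intervals, on each of which $V$ is a time-independent $C_c^\infty$
function of one or two of the coordinates. Its values are real numbers,
or Hermitian matrices if $s>1$.

The propagator $U^V$ from time $0$ to time $\tau$ maps $\cD$
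continuously into itself. For $\psi\in\cD$ the trajectory exists
uniquely on $[0,\tau]$ for $\rho_\psi$-almost every $Q_0$, and if $Q_0$
has distribution $\rho_\psi$ then $Q_t$ has distribution $\rho_{\psi_t}$
\cite{berndl,tt}. This last property is equivariance. We write
$Q_\tau=T^V_\psi(Q_0)$, and $\PP^\psi$, $\EE^\psi$ for probability and
expectation in equilibrium. For each coordinate, equivariance and the
Schwarz inequality give
\begin{equation}\label{path}
\EE^\psi|Q^j_\tau-Q^j_0|\le\int_0^\tau\|\partial_j\psi_t\|\,dt .
\end{equation}

Consider now a system with configuration $x\in\R^{d_0}$, $d_0\ge1$. (We
use the symbols $\cH,\cS,\cD$ in any dimension.) An \emph{experiment}
consists of an apparatus with configuration $y$ and ready state $\phi$,
a unitary evolution of $\psi\otimes\phi$ together with its equivariant
flow, and a Borel function $F$ that gives the result $Z=F(Y_\tau)$. None
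of these may depend on $\psi$. By equivariance and linearity, $Z$ has
distribution
\[
E_\psi=\langle\psi,E(\cdot)\psi\rangle
\]
for some POVM $E$ \cite{az,dgz}. We call the experiment
\emph{elementary} if $y$ is a single coordinate, $\phi$ is a fixed
Gaussian, and the evolution is that of a schedule. Our lower bounds hold
for all experiments, and our constructions use only elementary ones.

A \emph{quantity} is $\xi=f(\psi,X_0)$, where $f$ is a Borel map from
$\cD\times\R^{d_0}$ to a complete separable metric space $\cZ$,
unchanged when $\psi$ is multiplied by a constant phase. We denote its
distribution under $\PP^\psi$ by $\nu_\psi$. We call $\xi$
\emph{continuous} on $K\subset\cD$ if $\psi_n\to\psi$ in $K$ implies
$f(\psi_n,\cdot)\to f(\psi,\cdot)$ in $\rho_\psi$-probability.

Finally, $\xi$ is \emph{measurable to arbitrary accuracy} if, for every
Borel probability measure $\mu$ on $\cD$ and every $\e>0$, some
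experiment satisfies
\[
\int\mu(d\psi)\,\PP^\psi\big(\dist(Z,\xi)>\e\big)<\e .
\]
Thus the experimenter knows the ensemble $\mu$ from which the wave
function is drawn. She is handed a single system and is not told its
wave function.

\section{The Criterion of Measurability}

The precise form of (\ref{criterion}) is the following.

\begin{theorem}\label{th:crit}
A quantity $\xi$ is measurable to arbitrary accuracy if and only if
there is a POVM $E$ with $\nu_\psi=E_\psi$ for all $\psi\in\cD$. In that
case elementary experiments suffice. If moreover $\xi$ is continuous on
a compact set $K\subset\cD$, then for every $\e>0$ one elementary
experiment achieves $\PP^\psi(\dist(Z,\xi)>\e)<\e$ for all $\psi\in K$.
\end{theorem}

Many quantities of interest fail this criterion, and one would like to
know how well they can be measured. Let $c(z,z')$ be a bounded
continuous function on $\cZ\times\cZ$, the loss incurred by reporting
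$z'$ when the true value is $z$. A \emph{coupling} of two probability
measures is a joint distribution having them as marginals, and their
optimal transport cost is
\[
\OT(\nu,\nu')=\min\Big\{\int c\,d\Gamma:\ \Gamma\text{ a coupling of }
\nu\text{ and }\nu'\Big\}.
\]
The minimum is attained, and it is continuous under weak convergence of
$\nu$ and $\nu'$ \cite[Theorems 4.1 and 5.20]{villani}. If $\cZ$ is
discrete and $c=1_{z\ne z'}$, the expected loss is the probability of
error and $\OT$ is the total variation distance.

\begin{theorem}\label{th:error}
For every quantity $\xi$ and every Borel probability measure $\mu$ on
$\cD$,
\begin{equation}\label{bayes}
\inf_{\rm experiments}\int\mu(d\psi)\,\EE^\psi c(\xi,Z)
=\inf_{{\rm POVMs}\ E}\int\mu(d\psi)\,\OT(\nu_\psi,E_\psi).
\end{equation}
If $\xi$ is continuous on a compact set $K\subset\cD$, then also
\begin{equation}\label{minimax}
\inf_{\rm experiments}\ \sup_{\psi\in K}\EE^\psi c(\xi,Z)
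=\inf_{{\rm POVMs}\ E}\ \sup_{\psi\in K}\OT(\nu_\psi,E_\psi).
\end{equation}
The infima on the left may be restricted to elementary experiments.
\end{theorem}

The left-hand sides involve the trajectories of system and apparatus in
all possible experiments. The right-hand sides involve only the
distribution of $\xi$. The reason for their equality is the next
theorem. We metrize weak convergence by $d_{BL}(\pi,\pi')=
\sup|\int h\,d\pi-\int h\,d\pi'|$, where the supremum is over
$1$-Lipschitz functions with $|h|\le1$.

\begin{theorem}\label{th:univ}
Let $d\ge2$, let $K\subset\cD$ be compact and let $U$ be any unitary
operator on $\cH$. For $\psi\in K$ let $\pi_\psi$ be a coupling of
$\rho_\psi$ and $\rho_{U\psi}$, which is weakly continuous in $\psi$ and
depends only on the ray of $\psi$. Then for every $\e>0$ there is a
schedule $V$, of duration less than $\e$, such that
\[
\|U^V\psi-U\psi\|<\e\quad\text{and}\quad
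d_{BL}(\pi^V_\psi,\pi_\psi)<\e\qquad\text{for all }\psi\in K,
\]
where $\pi^V_\psi$ is the distribution of $(Q_0,Q_\tau)$ under
$\PP^\psi$.
\end{theorem}

For $U=1$, for instance, the wave function is returned almost unchanged,
while the configuration is reshuffled by a rule that may depend on every
feature of the wave function. We prove Theorem \ref{th:univ} in the next
two sections, and deduce the other two theorems in Section
\ref{sec:meas}.

\section{Steering the Configuration}

Two evolutions with nearly the same propagator may have very different
trajectories, so we must approximate both at once. The following fact
will be used repeatedly.

\begin{lemma}\label{lem:comp}
Let $\eta_n\to\eta$ in probability be random vectors whose distributions
converge in total variation. Let $g_n,g$ be Borel maps into a separable
metric space, with $g_n\to g$ in probability for the distribution of
$\eta$. Then $g_n(\eta_n)\to g(\eta)$ in probability.
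\end{lemma}

\begin{proof}
Convergence in total variation gives $\dist(g_n(\eta_n),g(\eta_n))\to0$
in probability. By Lusin's theorem, $g$ is uniformly continuous on a
compact set that contains $\eta$, and hence $\eta_n$ for large $n$, with
probability as close to one as we wish. So $g(\eta_n)\to g(\eta)$ in
probability.
\end{proof}

A \emph{move} $m=(U,T)$ consists of a unitary $U$ and, for each
$\psi\in\cS$, a Borel map $T_\psi$ carrying $\rho_\psi$ to
$\rho_{U\psi}$, such that $T_{\psi_n}\to T_\psi$ in probability whenever
$\psi_n\to\psi$ in $L^2$. By (\ref{tv}) it does not matter whether the
probability is $\rho_\psi$ or $\rho_{\psi_n}$, nor how the maps are
defined on null sets. The product
\[
(U',T')(U,T)=\big(U'U,\ T'_{U\psi}\circ T_\psi\big)
\]
is again a move, by Lemma \ref{lem:comp} and (\ref{tv}). We write
$(U_n,T_n)\to(U,T)$ if $U_n\to U$ strongly and $T_{n,\psi_n}\to T_\psi$
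in probability whenever $\psi_n\to\psi$. Put
\[
\delta_\psi(m,m')=\|U\psi-U'\psi\|
+\int\min(1,|T_\psi-T'_\psi|)\,d\rho_\psi .
\]
This makes sense also for the pair $m^V=(U^V,T^V)$ if $\psi\in\cD$. A
move $m$ is \emph{feasible} if, for every compact $K\subset\cD$ and
every $\e>0$, some schedule of duration less than $\e$ has
$\sup_K\delta_\psi(m^V,m)<\e$. Here and below, we check uniform
convergence on a compact set by testing along convergent sequences
$\psi_n\to\psi$.

\begin{lemma}\label{lem:closed}
Limits and products of feasible moves are feasible.
\end{lemma}

\begin{proof}
If $m_n\to m$, then $\delta_{\psi_n}(m_n,m)\to0$ whenever
$\psi_n\to\psi$, so $\sup_K\delta_\psi(m_n,m)\to0$. This proves the
first claim. Let $m$ and $m'$ be feasible. Choose $V_n$ to approximate
$m$ on $K$, and \emph{then} $V_n'$ to approximate $m'$ on the compact
set $U^{V_n}K\subset\cD$, with errors and durations less than $1/n$. By
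equivariance,
\[
\delta_\psi(m^{V_n'}m^{V_n},\,m'm^{V_n})
=\delta_{U^{V_n}\psi}(m^{V_n'},m')<1/n\qquad(\psi\in K).
\]
If $\psi_n\to\psi$ in $K$, then
$\delta_{\psi_n}(m'm^{V_n},m'm)\to0$ by Lemma \ref{lem:comp} and the
$L^2$-continuity of $m$ and $m'$. Thus $V_n$ followed by $V_n'$
approximates $m'm$ uniformly on $K$.
\end{proof}

We need three kinds of moves. A \emph{phase} is
$(e^{i\varphi},\mathrm{id})$, with $\varphi$ a real Borel function. A
\emph{rearrangement} is given by a Borel bijection $\Theta$ of $\R^d$,
modulo null sets, that preserves Lebesgue measure. Its unitary is
$\Theta\psi=\psi\circ\Theta^{-1}$, and $T_\psi=\Theta$ for every $\psi$.

The third kind rests on the familiar fact that in one dimension the
probability to the left of a Bohmian particle is conserved (see, e.g.,
\cite{brandt}). In this section and the next, write $q=(y,z)$, where $y$
is any one of the coordinates, and put
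\[
w_\psi(y,z)=\int_{-\infty}^y|\psi(y',z)|^2dy',\qquad
\kappa_\psi(y,z)=(w_\psi(y,z),z).
\]
The map $\kappa_\psi$ carries $\rho_\psi$ to Lebesgue measure on
$\{(w,z):0<w<w_\psi(\infty,z)\}$. It is almost surely inverted by
$\gamma_\psi(w,z)=(\inf\{y:w_\psi(y,z)\ge w\},z)$, which we extend by
zero off that set. Suppose that $U$ acts on each line separately,
$(U\psi)(\cdot,z)=W(z)\psi(\cdot,z)$ with $W(z)$ unitary. Then
$w_{U\psi}(\infty,z)=w_\psi(\infty,z)$, and we define the \emph{line
move} of $U$ in the direction $y$ by
\begin{equation}\label{line}
T_\psi=\gamma_{U\psi}\circ\kappa_\psi .
\end{equation}
The next lemma shows in particular that this is a move.

\begin{lemma}\label{lem:rank}
Let $\psi_n\to\psi$ and $\psi_n'\to\psi'$ in $\cS$, and let $T_n$ carry
$\rho_{\psi_n}$ to $\rho_{\psi'_n}$. If
$\kappa_{\psi_n'}\circ T_n-\kappa_{\psi_n}\to0$ in
$\rho_\psi$-probability, then $T_n\to\gamma_{\psi'}\circ\kappa_\psi$ in
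$\rho_\psi$-probability.
\end{lemma}

\begin{proof}
The function $\sup_y|w_{\psi_n}-w_\psi|$ tends to zero in $L^1(dz)$.
Hence $\kappa_{\psi_n}\to\kappa_\psi$ in $\rho_\psi$-probability, and
likewise with primes. The distribution of $T_n$ under $\rho_\psi$ tends
to $\rho_{\psi'}$ in total variation. Therefore
$\kappa_{\psi'}\circ T_n\to\kappa_\psi$ in probability, with
distributions converging in total variation. Apply Lemma \ref{lem:comp}
with $g_n=g=\gamma_{\psi'}$, and note that
$\gamma_{\psi'}\circ\kappa_{\psi'}\circ T_n=T_n$ with probability
tending to one.
\end{proof}

By (\ref{line}), a product of line moves in one direction is the line
move of the product of the unitaries. Phases are line moves in every
direction. A \emph{shear} $(y,z)\mapsto(y+a(z),z)$ is both a line move
and a rearrangement.

To produce line moves we need a controllability statement in one
dimension. It is in the spirit of \cite{bp1,bp2,dn}, and we include a
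proof of the form we use.

\begin{lemma}\label{lem:1d}
Every unitary $W$ on $L^2(\R;\C^s)$ is a strong limit of propagators of
$\frac12p^2+V_n(t,y)$, where $p=-i\partial_y$ and the $V_n$ are
schedules with durations tending to zero.
\end{lemma}

\begin{proof}
Let $\cG_\tau$ be the strong closure, in the unitary group, of the
propagators with duration at most $\tau$. Then
$\cG_\tau\cG_{\tau'}\subset\cG_{\tau+\tau'}$, so
$\cG=\bigcap_{\tau>0}\cG_\tau$ is a closed semigroup. Recall that
convergence of self-adjoint operators on a common core implies strong
convergence of their unitary groups
\cite[Theorems VIII.21 and VIII.25]{rs}. The pulse $V=-A(y)/\tau$, with
$\tau\to0$, shows that $e^{iA(y)}\in\cG$ for Hermitian-valued
$A\in C_c^\infty$, and hence for all bounded continuous Hermitian-valued
$A$.

Let $H_\omega=\frac12(p^2+\omega^2y^2)$. Cutting off the potential
gives $e^{-itH_\omega}\in\cG_t$. With
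$D_\lambda u(y)=\lambda^{1/2}u(\lambda y)$ we have
$H_\omega=\omega D_{\sqrt\omega}H_1D_{\sqrt\omega}^{-1}$. Put
$R_\omega=e^{-i\pi H_\omega/2\omega}$. Since $R_1$ is $e^{-i\pi/4}$
times the Fourier transform, $R_\omega=D_\omega R_1$ and $R_\omega^8=1$.
Thus $D_\lambda=R_{\lambda\omega}R_\omega^7$, and letting
$\omega\to\infty$ gives $D_\lambda\in\cG$. In the same way,
\[
e^{-itH_1}=D_{\sqrt\omega}^{-1}\,e^{-i(t/\omega)H_\omega}D_{\sqrt\omega}
\]
belongs to $\cG$ for $t>0$, and by periodicity for all $t$.

Let $\mathfrak g$ be the set of bounded self-adjoint $A$ with
$e^{itA}\in\cG$ for all real $t$. It is a real vector space by the
Trotter formula, it is closed under strong limits of bounded sequences,
and it is invariant under conjugation by $e^{-itH_1}$. It contains
$\cos(ay+\alpha)\Sigma$ for every Hermitian matrix $\Sigma$, and
therefore $\cos(ay+bp+\alpha)\Sigma$ for all real $a,b,\alpha$. These
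operators span the self-adjoint part of the $*$-algebra spanned by the
$e^{i(ay+bp)}\Sigma$. That algebra is irreducible, so by the bicommutant
and Kaplansky density theorems every bounded self-adjoint operator is a
strong limit of a bounded sequence of its self-adjoint elements. Hence
$\mathfrak g$ contains all bounded self-adjoint operators. Every unitary
is $e^{iA}$ for such an $A$.
\end{proof}

\begin{proposition}\label{prop:feas}
For $d\ge2$, every rearrangement is feasible, and so is the line move of
$W\otimes1$ for every unitary $W$ on $L^2(\R;\C^s)$.
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:closed} throughout.

\emph{Step 1: phases in two coordinates.} Let $\varphi$ be a real
$C_c^\infty$ function of one or two coordinates, and take
$V=-\varphi/\tau$ for a time $\tau$. As $\tau\to0$, $U^V\to e^{i\varphi}$
strongly. Moreover
$\|\nabla\psi_t\|\le\|\nabla\psi\|+\|\nabla\varphi\|_\infty
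+\tau\|\nabla V_0\|_\infty$, so by (\ref{path}) the mean displacement is
$O(\tau)$, uniformly on $K$. The phase is thus feasible. Taking almost
everywhere limits, so is every Borel phase in at most two coordinates.

\emph{Step 2: line moves.} Apply on $\R^d$ the schedules $V_n(t,y)$ of
Lemma \ref{lem:1d}, with durations $\tau_n\le1$ and one-dimensional
propagators $W_n\to W$. By Duhamel's formula, $U^{V_n}$ differs in norm
from $W_n\otimes e^{i\tau_n\Delta_z/2}$ by at most
$\tau_n\|V_0\|_\infty$. Hence it tends strongly to $W\otimes1$.

The evolution without $V_0$ preserves the norm
$\|(1-\Delta_z)^{d/2}\psi\|$, and multiplication by $V_0$ is bounded for
this norm. By Gronwall's inequality, this norm of $\psi_t$ is bounded
uniformly in $n$, $t\le\tau_n$ and $\psi\in K$. Let $a_0(z)$, $a_1(z)$,
$a_2(z)$ be the norms in $L^2(dy)$ of $\psi_t$, $\nabla_z\psi_t$,
$\Delta_z\psi_t$. Then $\|a_1\|_2$, $\|a_2\|_2$ and, by Sobolev's
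inequality, $\|a_0\|_\infty$ are uniformly bounded.

Integrating the continuity equation in $y$ gives
$\partial_tw_{\psi_t}=-|\psi_t|^2v^{\psi_t}_y
-\int_{-\infty}^y\Im\psi_t^*\Delta_z\psi_t\,dy'$. Along a trajectory the
first term is cancelled by $v_y^{\psi_t}\partial_yw_{\psi_t}$, and so
\begin{equation}\label{drift}
\frac{d}{dt}w_{\psi_t}(Q_t)
=\Big(-\int_{-\infty}^{y}\Im\psi_t^*\Delta_z\psi_t\,dy'
+v_z^{\psi_t}\cdot\nabla_zw_{\psi_t}\Big)(Q_t).
\end{equation}
The right-hand side is at most $a_0a_2+2a_0a_1|v_z^{\psi_t}|$ in
modulus. Since $\int|\psi_t|^2|v_z^{\psi_t}|\,dy\le a_0a_1$, its expected
modulus is at most
\[
\int(a_0^3a_2+2a_0^2a_1^2)\,dz\le
\|a_0\|_\infty^2\big(\|a_2\|_2+2\|a_1\|_2^2\big).
\]
Together with (\ref{path}) for the coordinates $z$, this gives
\[
\EE^\psi\big|\kappa_{\psi_{\tau_n}}(Q_{\tau_n})-\kappa_\psi(Q_0)\big|
\le C_K\tau_n,
\]
however large the potentials $V_n$ are. Lemma \ref{lem:rank} now shows
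that the line move of $W\otimes1$ is feasible.

\emph{Step 3: shears.} If $\mathcal F$ is the Fourier transform in $y$,
the shear by $a(z)$ is the product of line moves
$\mathcal F^{-1}e^{-ia(z)y}\mathcal F$. So it is feasible when $a$
depends on one coordinate. Such shears generate $SL(d,\R)$. Conjugating
a phase $\varphi(q_1)$ by these linear rearrangements, we obtain the
phase $\varphi(k\cdot q)$ for every $k\ne0$. Products give all real
trigonometric polynomials, and almost everywhere limits give all real
Borel functions. Hence all phases, and then all shears, are feasible.

\emph{Step 4: rearrangements.} Divide $\R^d$ into equal dyadic cubes. A
shear can shift one row of cubes by one step and leave all other cubes
in place. If two rows cross in one cube, the commutator of their shifts
is a 3-cycle on that cube and one neighbor in each row. The supports of
these 3-cycles connect all the cubes, so the 3-cycles generate all even
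permutations of finitely many cubes.

It remains to approximate a rearrangement $\Theta$ by such permutations,
as in \cite{halmos}. Let $C_i$ be the dyadic cubes of side $2^{-n}$ in
$[-n,n]^d$. Choose disjoint finite unions $A_i$ of smaller dyadic cubes,
with $|A_i|=|C_i|$ and $\sum_i|A_i\triangle\Theta^{-1}C_i|<1/n$. Let
$\Theta_n$ be a permutation of finitely many small cubes that maps each
$A_i$ onto $C_i$, made even if necessary by a distant transposition.
Then $\Theta_n\to\Theta$ in every $\rho_\psi$-probability. Also
$1_C\circ\Theta_n\to1_C\circ\Theta$ in $L^2$ for every dyadic cube $C$,
so the inverse unitaries, and hence the unitaries, converge strongly.
Thus $\Theta_n\to\Theta$ as moves.
\end{proof}

\section{Beam Splitters and the Unknown Wave Function}

We can now compute with exact moves. Let $\chi$ be the indicator function
of $[0,1]^{d-1}$, and consider wave functions $u(y)\chi(z)$. Call
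$w=\int_{-\infty}^y|u|^2$ the \emph{rank} of the configuration. It is
uniformly distributed on $[0,1]$ and almost surely determines $y$. The
line move of $W\otimes1$ replaces $u$ by $Wu$ and preserves $w$ and $z$.
A rearrangement that permutes unit intervals of the $y$-axis also
preserves $z$ and the product form of the wave function.

Let $\cH_+=L^2((0,\infty);\C^s)$. A \emph{loop} is a product of such
moves that returns $u\otimes\chi$ to itself for every unit vector
$u\in\cH_+$. Loops are feasible. They do nothing to these wave
functions, but they can change the rank, and we shall see that the
change can depend on $u$ in an almost arbitrary way.

Fix projections $P_1,\dots,P_N$ on $\cH_+$ and an even number
$M=2L\ge6$. Divide $[0,1)$ into $M$ equal \emph{slots}, and write
$w=(k+r)/M$ with $k\in\{0,\dots,M-1\}$ and $r\in[0,1)$. Define
$\theta(u,r)\in\Lambda=\{0,\dots,L\}^N$ by
\begin{equation}\label{theta}
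\theta_j(u,r)=\big\lceil L\|P_ju\|^2-r\big\rceil,
\qquad\text{so that}\qquad\big|\theta_j(u,r)-L\|P_ju\|^2\big|<1 .
\end{equation}
Let $\Sym(M)$ be the group of permutations of the slots, and $\Alt(M)$
the subgroup of even ones.

\begin{proposition}\label{prop:loop}
For every function $g:\Lambda\to\Alt(M)$ there is a loop which, for
every unit vector $u\in\cH_+$, almost surely changes the rank by
\begin{equation}\label{act}
(k,r)\longmapsto\big(g(\theta(u,r))\,k,\ r\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $G$ be the set of functions $g:\Lambda\to\Sym(M)$ for which
(\ref{act}) is realized by a loop. Such loops change neither $u$ nor
$r$, so $G$ is closed under pointwise multiplication. Being finite and,
as we show next, nonempty, it is a group.

Fix a unitary $S$ from $\cH_+$ onto $L^2((0,1);\C^s)$, and let $S_ku$ be
the translate of $Su$ to $(k,k+1)$. Any isometry of $\cH_+$ into the
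functions supported in a bounded interval extends to a unitary on
$L^2(\R;\C^s)$, since its domain and range both have infinite
codimension.

\emph{The group $G$ contains the constant functions.} Use the beam
splitter
\[
Wu=M^{-1/2}\sum_{k=0}^{M-1}S_ku .
\]
A configuration of rank $(k+r)/M$ goes to copy number $k$, and has rank
$r$ within that copy.\footnote{That beam splitters read off the digits
of the rank is well known; see, e.g., \cite{dm}.} Permute the $M$
intervals by any $\sigma\in\Sym(M)$. This does not change $Wu$. Then
apply $W^{-1}$. The result is a loop that sends $(k,r)$ to
$(\sigma k,r)$.

\emph{The group $G$ separates the points of $\Lambda$.} Use instead
\[
Wu=2^{-1/2}\big(S_0P_ju+S_1(1-P_j)u+S_2P_ju+S_3(1-P_j)u\big),
\]
exchange the intervals $(0,1)$ and $(2,3)$, and apply $W^{-1}$. This is
again a loop. It exchanges the ranks $w$ and $w+\frac12$ for
$w<\frac12\|P_ju\|^2$ and fixes all other ranks. The condition on $w$
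reads $k+r<L\|P_ju\|^2$, that is, $k<\theta_j(u,r)$. So $G$ contains the
function $g_j$ whose value at $\theta$ is the product of the
transpositions $(k\ \ k+L)$ over $0\le k<\theta_j$. This value
determines $\theta_j$.

\emph{These two facts suffice.} The argument is that of Maurer and
Rhodes \cite{mr}, familiar also from Barrington's theorem
\cite{barrington}. Fix $\theta\in\Lambda$. For
$A\subset\Lambda\setminus\{\theta\}$ let
\[
G_A=\{g(\theta):\ g\in G,\ g=1\text{ on }A\}.
\]
This is a normal subgroup of $\Sym(M)$, because $G$ contains the
constants. If $A=\{\theta'\}$, it contains $g_j(\theta')^{-1}g_j(\theta)$,
which is not the identity for some $j$. Since $M\ge5$, it then contains
$\Alt(M)$. The commutator of a function equal to $1$ on $A$ with a
function equal to $1$ on $B$ equals $1$ on $A\cup B$. Hence
$[G_A,G_B]\subset G_{A\cup B}$. As $\Alt(M)$ is its own commutator
subgroup, induction gives
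$\Alt(M)\subset G_{\Lambda\setminus\{\theta\}}$. So $G$ contains a
function with any given even value at $\theta$ and the value $1$
elsewhere. Multiply these functions over $\theta\in\Lambda$.
\end{proof}

The numbers $\theta_j$ describe the wave function as finely as we
please. No record of them is ever made, and yet they decide where the
configuration goes.

\begin{proof}[Proof of Theorem \ref{th:univ}]
\emph{Step 1: cells.} Let $\e<1$. Partition $\R^d$ into dyadic cubes
$C_1,\dots,C_{\ell-1}$ of diameter less than $\e$ and a remainder
$C_\ell$, such that $\rho_\psi(C_\ell)<\e$ and $\rho_{U\psi}(C_\ell)<\e$
for all $\psi\in K$. Put
\[
\Pi_{ab}(\psi)=\pi_\psi(C_a\times C_b).
\]
The matrix $\Pi(\psi)$ is continuous in $\psi$, because the boundaries
of the cells are null sets for the marginals. We write $\|\cdot\|_1$ for
the sum of the moduli of the entries, and set $\eta=\e/16\ell^2$.

Let $\beta$ be a measure-preserving Borel bijection, modulo null sets,
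from $\R^d$ to $(0,\infty)$ that maps $C_1,\dots,C_\ell$ onto
consecutive intervals. Then $\psi\mapsto\tilde\psi=\psi\circ\beta^{-1}$
identifies $\cH$ with $\cH_+$, and $U$ with a unitary $\tilde U$ on
$\cH_+$. We extend $\tilde U$ by the identity on the negative half-line.

For the wave function $\tilde\psi\otimes\chi$, the event
$y\in\beta(C_a)$ means that the rank lies in an interval $I_a(\psi)$.
These intervals are consecutive, and their lengths are the row sums of
$\Pi(\psi)$. For $\tilde U\tilde\psi\otimes\chi$ we have in the same way
intervals $I'_b(\psi)$, whose lengths are the column sums. Cut $I_a$
into consecutive intervals $I_{a1},\dots,I_{a\ell}$, and $I'_b$ into
consecutive intervals $I'_{1b},\dots,I'_{\ell b}$, so that $I_{ab}$ and
$I'_{ab}$ both have length $\Pi_{ab}(\psi)$. All endpoints are partial
sums of entries of $\Pi(\psi)$. We want to send $I_{ab}$ to $I'_{ab}$.

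\emph{Step 2: the loop.} Let $P_j$ be the projections onto the members
of a dense sequence of unit vectors of $\cH_+$. The numbers
$p_j(\psi)=\|P_j\tilde\psi\|^2$ determine the ray of $\psi$, and hence
$\Pi(\psi)$. The pairs in $K\times K$ with
$\|\Pi(\psi)-\Pi(\psi')\|_1\ge\eta$ form a compact set, which is covered
by the increasing open sets
$\{\max_{j\le N}|p_j(\psi)-p_j(\psi')|>1/N\}$. So for some $N$,
\begin{equation}\label{sep}
\max_{j\le N}|p_j(\psi)-p_j(\psi')|\le1/N\quad\Longrightarrow\quad
\|\Pi(\psi)-\Pi(\psi')\|_1<\eta .
\end{equation}
Take $M=2L$ with $L\ge2N$ and $M\ge4/\eta$.

For each $\theta$ that equals $\theta(\tilde\psi,r)$ for some
$\psi\in K$ and some $r$, choose one such $\psi$ and call it
$\psi_\theta$. Call a slot \emph{interior} to an interval if it lies in
that interval at distance at least $\eta$ from the ends. Each of
$I_{ab}(\psi_\theta)$ and $I'_{ab}(\psi_\theta)$ has at least
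$M(\Pi_{ab}(\psi_\theta)-2\eta)-2$ interior slots. Choose a permutation
that, for all $a$ and $b$, maps at least this many interior slots of the
first interval to interior slots of the second. Compose it with a
transposition if it is odd, and call the result $g(\theta)$. For the
remaining $\theta$ put $g(\theta)=1$. Let $m$ be the loop of Proposition
\ref{prop:loop} for this $g$, followed by the line move of
$\tilde U\otimes1$.

Apply $m$ to $\tilde\psi\otimes\chi$, with $\psi\in K$, and let $w,w'$
be the initial and final ranks. Fix $r$ and let
$\theta=\theta(\tilde\psi,r)$. By (\ref{theta}),
$|p_j(\psi)-p_j(\psi_\theta)|<2/L\le1/N$, so
$\|\Pi(\psi)-\Pi(\psi_\theta)\|_1<\eta$ by (\ref{sep}). The interior
slots just used therefore lie in $I_{ab}(\psi)$ and $I'_{ab}(\psi)$,
respectively. Given $r$, the slot $k$ is uniformly distributed. Hence
\[
\mathrm{Prob}\big(w\in I_a(\psi),\ w'\in I_b'(\psi)\ \big|\ r\big)
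\ \ge\ \Pi_{ab}(\psi_\theta)-2\eta-\frac4M\ \ge\ \Pi_{ab}(\psi)-4\eta .
\]
Let $\hat\Pi_{ab}(\psi)$ be the average over $r$ of the left-hand side.
The entries of both $\hat\Pi$ and $\Pi$ sum to one, so
\begin{equation}\label{close}
\|\hat\Pi(\psi)-\Pi(\psi)\|_1\le8\ell^2\eta=\e/2 .
\end{equation}

\emph{Step 3: back to configuration space.} The move $m$ is now fixed.
Let $\Theta_n$ be a rearrangement that maps $\beta^{-1}(I)$ onto
$I\times[0,1]^{d-1}$ for every dyadic interval $I\subset(0,n)$ of length
$2^{-n}$. It exists because corresponding sets have equal measure and
both remainders have infinite measure. If $\tilde\psi$ is a dyadic step
function, then $\Theta_n\psi=\tilde\psi\otimes\chi$ for large $n$. By
density,
\begin{equation}\label{flat}
\Theta_n\psi_n\to\tilde\psi\otimes\chi\qquad
\text{whenever }\psi_n\to\psi\text{ in }\cH .
\end{equation}
For large $n$ the sets $\hat C_a=\Theta_n(C_a)$ do not depend on $n$.
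They are $\beta(C_a)\times[0,1]^{d-1}$ for $a<\ell$, and the complement
of these for $a=\ell$.

Consider the feasible move $m_n=\Theta_n^{-1}m\,\Theta_n=(U_n,T_n)$, and
put $\Pi^n_{ab}(\psi)=\rho_\psi(C_a\cap T_{n,\psi}^{-1}C_b)$. Let
$\psi_n\to\psi$ in $K$. If $U_m$ is the unitary of $m$, then
\[
\|U_n\psi_n-U\psi_n\|=\|U_m\Theta_n\psi_n-\Theta_nU\psi_n\|\to0,
\]
because by (\ref{flat}) both vectors on the right tend to
$\tilde U\tilde\psi\otimes\chi$. Next, $\Pi^n_{ab}(\psi_n)$ is the
probability that the configuration starts in $\hat C_a$ and ends in
$\hat C_b$ when $m$ is applied to $\Theta_n\psi_n$. By (\ref{flat}), the
continuity of $m$ and Lemma \ref{lem:comp}, it tends to
$\hat\Pi_{ab}(\psi)$. In view of (\ref{close}) and the continuity of
$\Pi$, we conclude that for large $n$
\[
\sup_K\|U_n\psi-U\psi\|<\e,\qquad\sup_K\|\Pi^n(\psi)-\Pi(\psi)\|_1<\e .
\]

Let $\pi^n_\psi$ be the joint distribution of the initial and final
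configurations under $m_n$. A $1$-Lipschitz function varies by less than
$2\e$ on $C_a\times C_b$ if $a,b<\ell$. The remaining cells have total
mass less than $2\e$ under $\pi_\psi$, and less than $3\e$ under
$\pi^n_\psi$. Hence $d_{BL}(\pi^n_\psi,\pi_\psi)\le10\e$. Finally,
choose a schedule $V$ of duration less than $\e$ with
$\sup_K\delta_\psi(m^V,m_n)<\e$. Then $\|U^V\psi-U\psi\|<2\e$ and
$d_{BL}(\pi^V_\psi,\pi_\psi)<12\e$ on $K$. Since $\e$ was arbitrary, the
theorem follows.
\end{proof}

\section{From Trajectories to Measurements}\label{sec:meas}

We now apply Theorem \ref{th:univ} to the composite of system and
pointer, which has $d=d_0+1\ge2$ coordinates $(x,y)$.

\begin{proposition}\label{prop:point}
Let $\xi$ be continuous on a compact set $K\subset\cD$, let $E$ be a
POVM on $\cZ$, and let $\e>0$. Then there is an elementary experiment
with
\[
\EE^\psi c(\xi,Z)\le\OT(\nu_\psi,E_\psi)+\e\qquad
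\text{for all }\psi\in K .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the unitary.} On $K$, $\nu_\psi$ is weakly continuous and
$E_\psi$ is continuous in total variation, so
$J(\psi)=\OT(\nu_\psi,E_\psi)$ is continuous. Take Borel maps
$h_n:\cZ\to\cZ$, each with finitely many values, that converge pointwise
to the identity. If $\psi_n\to\psi$, then
$E_{\psi_n}\circ h_n^{-1}\to E_\psi$ weakly. Replacing $E$ by
$E\circ h_n^{-1}$ thus changes $J$ by a uniformly small amount. So we
may assume that $E$ has finitely many outcomes $z_b$.

Write $E(\{z_b\})=R_b^*R_b$. Choose normalized pointer states $\phi_b$,
supported in disjoint intervals as far apart as we wish, and let $F=z_b$
on the $b$-th interval. The isometry
\begin{equation}\label{dil}
\psi\otimes\phi\longmapsto\sum_bR_b\psi\otimes\phi_b
\end{equation}
has domain and range of infinite codimension, so it extends to a unitary
$U$. Put $\Psi=\psi\otimes\phi$. Under $\rho_{U\Psi}$, the variable
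$F(y)$ has distribution $E_\psi$.

\emph{Step 2: the couplings.} For a coupling $\pi$ of $\rho_\Psi$ and
$\rho_{U\Psi}$ define
\[
J(\psi,\pi)=\int c\big(f(\psi,x),F(y')\big)\,\pi(dx\,dy,\,dx'dy').
\]
Fix $\psi_0\in K$. There is a coupling $\pi_0$ with
$J(\psi_0,\pi_0)=J(\psi_0)$. To obtain it, draw the values of $f$ and
$F$ from an optimal coupling, and then draw each of the two
configurations from its equilibrium distribution conditioned on the
corresponding value.

We extend $\pi_0$ to a continuous family. Let
\[
\pi^-_\psi(dq,dq')=
\min\Big(1,\frac{|\Psi(q)|^2}{|\Psi_0(q)|^2}\Big)
\min\Big(1,\frac{|U\Psi(q')|^2}{|U\Psi_0(q')|^2}\Big)\pi_0(dq,dq').
\]
Its marginals fall short of $\rho_\Psi$ and $\rho_{U\Psi}$ by positive
measures $\sigma$ and $\sigma'$ of the same mass $t$. Then
$\pi^0_\psi=\pi^-_\psi+\sigma\otimes\sigma'/t$, with the last term
omitted if $t=0$, is a coupling of $\rho_\Psi$ and $\rho_{U\Psi}$. It
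depends only on the ray of $\psi$, is continuous in total variation, and
equals $\pi_0$ at $\psi_0$. Hence
\[
\alpha_0(\psi)=\max\big(0,\ J(\psi)+\e/2-J(\psi,\pi^0_\psi)\big)
\]
is continuous on $K$ and positive at $\psi_0$. By compactness there are
finitely many such families $\pi^i_\psi$ with $\sum_i\alpha_i>0$ on $K$.
The family $\pi_\psi=\sum_i\alpha_i\pi^i_\psi/\sum_i\alpha_i$ satisfies
the hypotheses of Theorem \ref{th:univ} on $K\otimes\phi$. The function
$J(\psi,\pi_\psi)$ is continuous, and it is at most $J(\psi)+\e/2$.

\emph{Step 3: the experiment.} Let $V_n$ be the schedules given by
Theorem \ref{th:univ} with accuracy $1/n$, and let $\psi_n\to\psi$ in
$K$. The distributions of $(Q_0,Q_\tau)$ for $V_n$ and
$\psi_n\otimes\phi$ converge weakly to $\pi_\psi$. By (\ref{tv}), both
marginals converge in total variation. Skorokhod's theorem realizes
these distributions by almost surely convergent random vectors, and
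Lemma \ref{lem:comp} then shows that $f(\psi_n,X_0)$ and $F(Y_\tau)$
converge in probability. So the expected loss tends to
$J(\psi,\pi_\psi)$. The convergence is therefore uniform on $K$, and
$V_n$ has the required property for large $n$.
\end{proof}

Note that the operators $R_b$ were free, subject to
$R_b^*R_b=E(\{z_b\})$. So the wave function left behind by the
measurement can also be prescribed, as in (\ref{dil}), up to an
arbitrarily small error.

\begin{proof}[Proof of Theorem \ref{th:error}]
In any experiment, with POVM $E$, the joint distribution of $(\xi,Z)$ is
a coupling of $\nu_\psi$ and $E_\psi$. So the left-hand sides of
(\ref{bayes}) and (\ref{minimax}) are at least the right-hand sides.
Proposition \ref{prop:point} gives the opposite inequality in
(\ref{minimax}).

For (\ref{bayes}), give the Borel maps $\R^{d_0}\to\cZ$ the metric of
convergence in probability for a Gaussian measure. This space is
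separable, and $\psi\mapsto f(\psi,\cdot)$ is Borel by Fubini's theorem.
By Lusin's theorem this map is continuous on a compact set $K$ with
$\mu(K)>1-\e$. Each $\rho_\psi$ is absolutely continuous, so $\xi$ is
continuous on $K$. Given $E$, apply Proposition \ref{prop:point} on $K$.
The mean loss exceeds $\int\mu(d\psi)\,\OT(\nu_\psi,E_\psi)$ by at most
$\e(1+2\|c\|_\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
Sufficiency and the uniform statement follow from Theorem
\ref{th:error} with $c=\min(1,\dist)$ and Markov's inequality.

Conversely, let $\xi$ be measurable to arbitrary accuracy. Given
finitely many $\psi_i\in\cD$, take $\mu$ uniform on them. We obtain
POVMs $E^n$ with $E^n_{\psi_i}\to\nu_{\psi_i}$ weakly for every $i$.
Hence every linear relation $\sum_it_i|\psi_i\rangle\langle\psi_i|=0$
implies $\sum_it_i\nu_{\psi_i}=0$. For a Borel set $B$, the map
$|\psi\rangle\langle\psi|\mapsto\nu_\psi(B)$ thus extends linearly. By
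polarization it defines a sesquilinear form on $\bigcap_kH^k$, whose
diagonal values lie between $0$ and $\|\psi\|^2$. This form is given by
an operator $0\le E(B)\le1$. For every $\psi\in\cS$ the set function
$\langle\psi,E(\cdot)\psi\rangle$ is a uniform limit of probability
measures, so $E$ is a POVM.
\end{proof}

\section{Tunneling and Hidden Variables}

Let us first compute an optimal error. A particle moves on a line, in a
double well for instance. Let $\xi=1$ if, left undisturbed, it would be
on opposite sides of the origin at times $0$ and $t$, and $\xi=0$
otherwise. Let $P$ be the projection onto the left half-line, and put
$A=P-e^{iHt}Pe^{-iHt}$. Since the rank is conserved, $\xi=1$ exactly
when the rank lies between $\langle\psi,P\psi\rangle$ and
$\langle\psi_t,P\psi_t\rangle$. Thus $\xi$ is continuous and
$\nu_\psi(\{1\})=|\langle\psi,A\psi\rangle|$.

Let $K$ be the unit sphere of a finite-dimensional space of smooth wave
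functions, on which the compression $A'$ of $A$ has least eigenvalue
$-a<0$ and greatest eigenvalue $b>0$. Then
\begin{equation}\label{tunnel}
\inf_{\rm experiments}\ \sup_{\psi\in K}\PP^\psi(Z\ne\xi)=\frac{ab}{a+b}.
\end{equation}
To see this, note that by (\ref{minimax}) we must approximate
$|\langle\psi,A\psi\rangle|$ uniformly on $K$ by
$\langle\psi,E_1\psi\rangle$, with $0\le E_1\le1$. The operator
$E_1=(ab+(b-a)A')/(a+b)$, extended by zero, has error $ab/(a+b)$.
Conversely, let $E_1$ have error $\delta$, and let $e_+,e_-$ be unit
eigenvectors for $b,-a$. The two vectors
$(\sqrt a\,e_+\pm\sqrt b\,e_-)/\sqrt{a+b}$ have
$\langle\psi,A\psi\rangle=0$. Averaging over them gives
\[
\delta\ \ge\ \frac{a\langle e_+,E_1e_+\rangle+b\langle e_-,E_1e_-\rangle}{a+b}
\ \ge\ \frac{2ab}{a+b}-\delta ,
\]
which proves (\ref{tunnel}).
\medskip

Next, consider contextuality. It is known from examples that experiments
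associated with the same operator may give different results on the same
state, and even that an experiment associated with the position operator
need not reveal the position \cite{dgz}; see also \cite{essw,av}.
Theorem \ref{th:crit} shows that this freedom has no limit. Take any
deterministic hidden variable model for an observable, in the sense of
Bell \cite{bell}: a Borel rule $h(\psi,\lambda)$ on rays which
reproduces the quantum statistics when $\lambda$ is uniform on $[0,1]$.
For $\lambda$ take the $\rho_\psi$-probability that the first coordinate
is smaller than its actual value. Then $h(\psi,\lambda)$ is a quantity
that satisfies the criterion. So there is a Bohmian experiment whose
result follows this model, run by run, to any desired accuracy.
\medskip

Finally, Allori and Zangh\`{\i} \cite{az} remark that the variable which
is really hidden is the wave function. We can now say how little it
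takes to hide it. Let $h(\psi)$ be any Borel function of the ray, with
values in the integers modulo $N$. Adjoin a spectator coordinate
$x_{\rm s}$ with a known smooth wave function, and divide its axis into
$N$ intervals of equal probability, with label $a(x_{\rm s})$. The
quantity
\[
\xi=h(\psi)+a(X_{\rm s})\pmod N
\]
is uniformly distributed for every $\psi$. By Theorem \ref{th:error} it
can be measured to arbitrary accuracy, and with $R_b=N^{-1/2}$ in
(\ref{dil}) this can be done almost without disturbing $\psi$. Any
property of the wave function can thus be printed out, encrypted by a
one-time pad whose key is the initial position of the spectator.

If the spectator were out of equilibrium, with its distribution
conditioned on $a=0$, the probability of error would grow at most
$N$-fold and the result would be $h(\psi)$ itself. Valentini
\cite{valentini} showed that very narrow nonequilibrium distributions
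would let us distinguish nonorthogonal states. Here, knowing in which
half of its packet one particle lies suffices to answer any one yes-no
question about $\psi$.

\section{What about Exact Measurements?}

One may wonder whether the small error in Theorem \ref{th:crit} is an
artifact of the proof. It is not. Call an experiment \emph{smooth} if,
for $\psi\in\cD$, the wave function of system and apparatus is smooth on
each of finitely many closed time intervals covering $[0,\tau]$, and so
is the velocity field away from the nodes. Elementary experiments are
smooth.

\begin{proposition}\label{prop:exact}
There is a two-valued quantity whose distribution is given by a POVM,
and for which no smooth experiment has $\PP^\psi(Z=\xi)=1$ for all
$\psi\in\cD$.
\end{proposition}

\begin{proof}
Take Gaussians $\psi_0,\psi_1$ on different rays with
$\|\psi_0-\psi_1\|^2<\frac12$, and a closed nowhere dense set $C$ with
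$\rho_{\psi_1}(C)=\frac12$. On the ray of $\psi_1$ let
$f(\psi,\cdot)=1_C$. For all other $\psi$ let $f(\psi,\cdot)$ be the
indicator function of the open half-space in which $x_1$ is below its
least median. Then $\xi$ is always a fair coin, with POVM
$E(\{0\})=E(\{1\})=\frac12$.

Suppose that a smooth experiment measures $\xi$ exactly. For $i=0,1$,
let $G_i$ be the set of initial configurations whose trajectory, guided
by $\psi_i\otimes\phi$, exists and avoids the nodes up to time $\tau$.
This set is open and has probability one, the equilibrium density is
positive on it, and the flow $T_i$ maps it diffeomorphically onto an
open set. Consider the open sets
\[
O=T_0\big(G_0\cap\{f(\psi_0,x)=1\}\big),\qquad
O'=T_1\big(G_1\cap\{x\notin C\}\big).
\]
We have $F=1$ Lebesgue-almost everywhere on $O$ and $F=0$
Lebesgue-almost everywhere on $O'$, so they are disjoint. As $O'$ is
dense in $T_1G_1$, the set $O$ is disjoint from $T_1G_1$. The final wave
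function for $\psi_1$ therefore vanishes on $O$, while that for $\psi_0$
gives $O$ probability $\frac12$. By unitarity
$\|\psi_0-\psi_1\|^2\ge\frac12$, a contradiction.
\end{proof}

We close with some remarks on the scope of the results.
\begin{enumerate}
\item The assumption $d\ge2$ in Theorem \ref{th:univ} is necessary. For
$d=1$ the right-hand side of (\ref{drift}) vanishes, so only the
coupling that preserves the rank can occur. Theorems \ref{th:crit} and
\ref{th:error} hold also for systems on a line, because the pointer
supplies a second coordinate.

\item Of the two obstacles named in \cite{gtz}, the first concerns what
can physically be built, and we remove it only within the idealization
of Section 2. We have treated the particles as distinguishable, the
potential $V_0$ as smooth, and the added potentials as freely
switchable. We give no bound on their strength or on the number of
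switchings.

\item The second obstacle concerns the theory itself. Within the same
idealization, Theorem \ref{th:error} shows that it costs nothing:
whenever the statistics of a quantity can be imitated to a given
accuracy, its actual value can be measured to that accuracy, up to an
arbitrarily small loss.
\end{enumerate}

\end{document}
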